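\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ETF}{\mathcal{E}_{\rm TF}}
\newcommand{\EVl}{\mathcal{E}_{\rm Vla}}
\newcommand{\Erel}{\mathcal{E}_{\rm rel}}
\newcommand{\eTF}{e_{\rm TF}}
\newcommand{\cTF}{c_{\rm TF}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The semi-classical limit of fermions by conditioning]{A short proof of the semi-classical limit of large fermionic systems}
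\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais, Lewin and Solovej proved that the ground state energy and the approximate ground states of $N$ fermions, with coupling constant $1/N$ and $\hbar=N^{-1/d}$, are described by Thomas-Fermi theory as $N\to\infty$. We give a short proof of their result under the original assumptions, with or without confinement. It consists in measuring $\sqrt N$ of the particles in phase space. Given the outcome, the Husimi function of the other particles satisfies the Pauli principle exactly, and a variance computation shows that its expected Vlasov energy is the many-body energy per particle, up to $o(1)$. Neither the Hewitt-Savage theorem nor localization in Fock space is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Thomas-Fermi theory describes a large system of fermions by its density alone. It was derived from the Schr\"odinger equation for atoms by Lieb and Simon~\cite{LS}, and its analogue for stars by Lieb and Yau~\cite{LY}. Fournais, Lewin and Solovej~\cite{FLS} then treated general potentials, with no sign condition on the interaction or on its Fourier transform. In this generality the Thomas-Fermi problem can have many minimizers or none, and particles can escape to infinity. The three theorems below are Theorems~1.1--1.3 of~\cite{FLS}. Our contribution is a simpler proof, which gives all three at once.

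\subsubsection*{The mean-field Hamiltonian}
Let $d\geq1$, $\hbar=N^{-1/d}$ and $q=1+2/d$. On the antisymmetric space $\bigwedge^NL^2(\R^d)$ we consider
\begin{equation*}
\boxed{H_N=\sum_{j=1}^N\Big[\big(-i\hbar\nabla_j+A(x_j)\big)^2+V(x_j)\Big]+\frac1N\sum_{1\leq j<k\leq N}w(x_j-x_k),}
\end{equation*}
defined as a quadratic form, and we call $E(N)$ the bottom of its spectrum. Let $\cV=L^{1+d/2}(\R^d)+L^\infty_\eps(\R^d)$, where the index $\eps$ indicates that the bounded part can be taken arbitrarily small. This is the closure of $C_c^\infty(\R^d)$ for the norm
$$\|U\|_\cV=\inf\big\{\|U_1\|_{1+d/2}+\|U_2\|_\infty\ :\ U=U_1+U_2\big\}.$$
Throughout the paper, $w$ is even, $w,|A|^2\in\cV$, and $V$ is either
\begin{itemize}
\item \emph{confining:} $V_-\in\cV$, $V_+\in L^1_{\rm loc}(\R^d)$ and $V_+(x)\to+\infty$ as $|x|\to\infty$; or
\item \emph{non-confining:} $V\in\cV$.
\end{itemize}

\subsubsection*{Vlasov and Thomas-Fermi energies}
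We write $z=(x,p)\in\R^{2d}$, and integrals over phase space are taken with respect to $dz:=(2\pi)^{-d}dx\,dp$. The classical fermionic states form the set
$$\cB=\Big\{m\in L^1(\R^{2d})\ :\ 0\leq m\leq1,\ \int m\leq1\Big\},$$
which is compact and metrizable for the weak-$*$ topology of $L^\infty$. For $m\in\cB$, let $\rho_m=(2\pi)^{-d}\int m\,dp$ and $t_m=(2\pi)^{-d}\int m\,dx$. With
$$K(m)=\int|p+A(x)|^2m(z)\,dz,\qquad D(\rho,\sigma)=\iint w(x-y)\rho(x)\sigma(y)\,dx\,dy,$$
the Vlasov and Thomas-Fermi energies are
\begin{align*}
\EVl^V(m)&=K(m)+\int V\rho_m+\frac12D(\rho_m,\rho_m),\\
\ETF^V(\rho)&=\frac{d}{d+2}\cTF\int\rho^q+\int V\rho+\frac12D(\rho,\rho).
\end{align*}
Here $\cTF=4\pi^2(d/|S^{d-1}|)^{2/d}$, and $\EVl^V(m)=+\infty$ if $K(m)=+\infty$. Put
$$m_\rho(x,p)=\1\big(|p+A(x)|^2\leq\cTF\,\rho(x)^{2/d}\big).$$
The bathtub principle~\cite[Thm.~1.14]{LL}, applied for each $x$, gives
\begin{equation}\label{eq:bathtub}
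K(m)\geq\frac d{d+2}\cTF\int\rho_m^q,
\end{equation}
and when $K(m)<\infty$ equality holds exactly for $m=m_{\rho_m}$. For $0\leq\lambda\leq1$ we set
$$\eTF^V(\lambda)=\inf\Big\{\ETF^V(\rho)\ :\ 0\leq\rho\in L^1\cap L^q,\ \int\rho=\lambda\Big\}.$$

\begin{theorem}[Convergence of the energy]\label{thm:energy}
For confining and for non-confining $V$,
$$\boxed{\lim_{N\to\infty}\frac{E(N)}N=\eTF^V(1).}$$
\end{theorem}

\subsubsection*{Husimi and Wigner functions}
A real normalized $f\in L^2(\R^d)$ generates the coherent states $f_z(y)=\hbar^{-d/4}f\big((y-x)/\sqrt\hbar\big)e^{ip\cdot y/\hbar}$. If $\cF_\hbar$ is the unitary Fourier transform with kernel $(2\pi\hbar)^{-d/2}e^{-ip\cdot y/\hbar}$, then
\begin{equation}\label{eq:window}
N|\langle f_z,u\rangle|^2\,dz=\big|\cF_\hbar[f_0(\cdot-x)u](p)\big|^2\,dx\,dp,
\end{equation}
and Plancherel's theorem gives
\begin{equation}\label{eq:resolution}
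N\int|f_z\rangle\langle f_z|\,dz=1.
\end{equation}
On antisymmetric functions of $n$ variables, the annihilation operator is $a(u)\Phi=\sqrt n\int\overline{u(y)}\Phi(y,\cdot)\,dy$. The Pauli principle is the bound $\|a(u)\|\leq\|u\|$. For a normalized $\Psi_N\in\bigwedge^NL^2(\R^d)$, the $k$-particle Husimi function is
$$m^{(k)}_{f,N}(z_1,\dots,z_k)=\|a(f_{z_k})\cdots a(f_{z_1})\Psi_N\|^2\in[0,1],$$
and the $k$-particle Wigner function is, for $x,p\in\R^{dk}$,
$$\sW^{(k)}_N(x,p)=\int_{\R^{dk}}\int_{\R^{d(N-k)}}e^{-ip\cdot y}\,\Psi_N\big(x+\tfrac{\hbar y}2,x'\big)\overline{\Psi_N\big(x-\tfrac{\hbar y}2,x'\big)}\,dx'\,dy.$$
The latter is tested against functions $\phi$ such that
\begin{equation}\label{eq:symbols}
\partial^\alpha\phi\in L^\infty(\R^{2dk})\quad\text{for all }\alpha\in\{0,1\}^{2dk}.
\end{equation}
As usual, $\int\sW^{(k)}_N\phi$ means $\langle\Psi_N,(\Op_\hbar(\phi)\otimes1)\Psi_N\rangle$, where the Weyl operator $\Op_\hbar(\phi)$ has the kernel $(2\pi\hbar)^{-dk}\int\phi(\frac{x+y}2,p)e^{ip\cdot(x-y)/\hbar}dp$. Finally, $\rho_N^{(k)}$ and $t_N^{(k)}$ are the $k$-particle marginals of the probability densities $|\Psi_N|^2$ and $|\cF_\hbar^{\otimes N}\Psi_N|^2$.

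\subsubsection*{Convergence of states}
We call \emph{approximate ground states} any normalized $\Psi_N\in\bigwedge^NL^2(\R^d)$ with $\langle\Psi_N,H_N\Psi_N\rangle=E(N)+o(N)$.

\begin{theorem}[Confined case]\label{thm:confined}
Let $V$ be confining, let $\cM$ be the set of minimizers for $\eTF^V(1)$, and let $\Psi_N$ be approximate ground states. There is a probability measure $\sP$ on $\cM$ such that, along one subsequence, the following limits hold for all $k\geq1$.
\begin{enumerate}
\item[(a)] For all real normalized $f\in L^2(\R^d)$ and all $\phi\in L^1(\R^{2dk})+L^\infty(\R^{2dk})$,
$$\int m^{(k)}_{f,N}\,\phi\longrightarrow\int_\cM\Big(\int m_\rho^{\otimes k}\phi\Big)\,d\sP(\rho).$$
\item[(b)] For all $\phi$ satisfying~\eqref{eq:symbols}, $\int\sW_N^{(k)}\phi$ has this same limit.
\item[(c)] $\rho_N^{(k)}\to\int_\cM\rho^{\otimes k}d\sP(\rho)$ against bounded continuous functions and, for $k=1$, weakly in $L^1\cap L^q$.
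\item[(d)] $t_N^{(k)}\to\int_\cM t_{m_\rho}^{\otimes k}\,d\sP(\rho)$ against bounded continuous functions.
\end{enumerate}
\end{theorem}

Explicitly, $t_{m_\rho}(p)=(2\pi)^{-d}\big|\{\rho\geq\cTF^{-d/2}|p+A|^d\}\big|$. The normalizing factor $(2\pi)^{-d}$ is omitted in the arXiv version of~\cite{FLS}.

\begin{theorem}[Unconfined case]\label{thm:unconfined}
Let $V\in\cV$, and let $\cM$ be the set of all $0\leq\rho\in L^1\cap L^q$ with $\lambda=\int\rho\leq1$ and
$$\ETF^V(\rho)=\eTF^V(\lambda)=\eTF^V(1)-\eTF^0(1-\lambda).$$
Then $\cM$ is the set of weak limits in $L^q$ of minimizing sequences for $\eTF^V(1)$. For any approximate ground states $\Psi_N$ there is a probability measure $\sP$ on $\cM$ such that, along one subsequence and for all $k\geq1$,
\begin{itemize}
\item {\rm(a)} holds for $\phi\in L^1+L^\infty_\eps$;
\item {\rm(b)} holds for $\phi$ satisfying~\eqref{eq:symbols} and vanishing at infinity;
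\item {\rm(c)} holds against continuous functions vanishing at infinity and, for $k=1$, weakly in $L^1_{\rm loc}\cap L^q$.
\end{itemize}
If $\int\rho=1$ for $\sP$-almost every $\rho$, then {\rm(a)--(d)} hold exactly as in Theorem~\ref{thm:confined}.
\end{theorem}

\subsubsection*{Discussion and strategy of proof}
The proof in~\cite{FLS} has three many-body components. The energy is bounded from below by writing $w$ as a difference of positive definite functions and using an auxiliary species of particles, as in~\cite{Lev,LY}. The limiting states are described by the Hewitt-Savage theorem~\cite{HS} and by a weak version of it that allows for loss of mass. In the unconfined case, the escaping particles are handled by localization in Fock space~\cite{Lew,LNR}, the energy asymptotics being applied again in each sector.

A second route was found by Girardot and Rougerie~\cite{GR} and used recently by Gamet~\cite{Gam}, for trapped systems with more singular, $N$-dependent interactions. It starts from the Diaconis-Freedman theorem~\cite{DF}. This produces empirical measures, which violate the constraint $m\leq1$, so one has to average them over cells and estimate the probability that the constraint still fails. Gottschling and Nam~\cite{GN} gave a short proof for the energy and the one-particle density, when $A=0$ and $w$ belongs to a class of positive definite potentials. For positive temperature, and for stronger modes of convergence under additional assumptions, see~\cite{LMT,Car}.

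We proceed as follows. Measure $L=\lfloor\sqrt N\rfloor$ particles in phase space, and let $\mu_N$ be the one-particle Husimi function of the other $N-L$, given the outcome. These particles are still fermions, so $\mu_N\in\cB$ \emph{for every outcome}. The measured sample predicts any average over the other particles with variance $O(1/L)$, and the conditional expectation, which is given by $\mu_N$, predicts at least as well. This shows that $m_{f,N}^{(k)}$ is close to $\E\,\mu_N^{\otimes k}$. The error involves only the supremum norms of the one-particle test functions, so it does not matter where the particles are. Testing with plane waves gives, for $V\in\cV$,
\begin{equation}\label{eq:main}
\boxed{\frac{\langle\Psi_N,H_N\Psi_N\rangle}N=\E\,\EVl^V(\mu_N)+o(1),}
\end{equation}
escaping particles included. This one step replaces the three components above. What remains is a lower semi-continuity property of the Vlasov energy.

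Several ingredients are borrowed. Obtaining product states by conditioning on measurements is an idea of Brand\~ao and Harrow~\cite{BH1,BH2}. It was applied to bosons in~\cite{Rou}, and its classical form is in~\cite{BGK}. Those arguments use entropy, and their bounds involve the dimension or a mutual information. We use instead the variance computation behind de Finetti's law of large numbers~\cite{dF}, with the count of repeated indices from~\cite{DF}. The division into $N-L$ and $L$ particles appears, for another purpose, in~\cite{FLS}, from which we also take the a priori bounds of Lemma~\ref{lem:apriori}. Our trial state is the Fermi gas in cubes, as in~\cite{GN}, and Lemma~\ref{lem:relaxed} is a concentration-compactness argument in the sense of Lions~\cite{Lio}. What we believe to be new is the use of conditioning to get the exact Pauli constraint and~\eqref{eq:main} together, at finite $N$.

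No result of~\cite{FLS} is used. Besides textbook facts, we rely only on the Lieb-Thirring inequality~\cite{LT,LSe}: if $\Phi\in\bigwedge^nL^2(\R^d)$ is normalized and $\sigma$ is the one-particle marginal of $|\Phi|^2$, then
\begin{equation}\label{eq:LT}
\int\sigma^q\leq C_d\,n^{-2/d}\|\nabla_1\Phi\|^2.
\end{equation}

\subsubsection*{Organization of the paper}
Section~\ref{sec:measures} constructs $\mu_N$ and shows that its law determines all the limits (a)--(d). Section~\ref{sec:energy} proves Theorem~\ref{thm:energy}. Theorems~\ref{thm:confined} and~\ref{thm:unconfined} are the case of equality in that proof, as explained in Section~\ref{sec:states}. The appendix proves a known bound on Weyl operators, which is needed only for~(b).

\section{Conditional semi-classical measures}\label{sec:measures}

Let $\Psi_N\in\bigwedge^NL^2(\R^d)$ be normalized, $N\geq2$, and let $g(y)=\pi^{-d/4}e^{-|y|^2/2}$. By~\eqref{eq:resolution},
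$$N^N\big|\langle g_{z_1}\otimes\cdots\otimes g_{z_N},\Psi_N\rangle\big|^2$$
is a symmetric probability density. Let $Z_j=(X_j,P_j)$, $1\leq j\leq N$, be random points with this joint law, and set
$$L=\lfloor\sqrt N\rfloor,\qquad M=N-L,\qquad Y=(Z_{M+1},\dots,Z_N).$$
The state of the first $M$ particles given $Y$ is the antisymmetric function
$$\Phi_Y(x_1,\dots,x_M)=\int\Psi_N(x_1,\dots,x_N)\prod_{j>M}\overline{g_{Z_j}(x_j)}\,dx_{M+1}\cdots dx_N.$$
Since $Y$ has the density $N^L\|\Phi_Y\|^2$, we have $\Phi_Y\neq0$ almost surely and may define
\begin{equation*}
\boxed{\mu_N(z)=\frac{\|a(g_z)\Phi_Y\|^2}{\|\Phi_Y\|^2}.}
\end{equation*}
The Pauli principle gives $0\leq\mu_N\leq1$, and~\eqref{eq:resolution} gives $\int\mu_N=M/N$. Thus $\mu_N$ is a random element of $\cB$. We call $\nu_N$ its law. As $\cB$ is a compact metric space, every subsequence of $(\nu_N)$ has a further subsequence converging weakly to a probability measure on $\cB$.

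\begin{theorem}[The law of $\mu_N$ determines all limits]\label{thm:limits}
Assume that $T_N:=\hbar^2\|\nabla_1\Psi_N\|^2$ is bounded and that $\nu_N\to\nu$ along a subsequence. In {\rm(a)--(d)}, replace $m_\rho$, $\rho$ and $\int_\cM d\sP(\rho)$ by $m$, $\rho_m$ and $\int_\cB d\nu(m)$. Then, along this subsequence, {\rm(a)--(c)} hold in the sense of Theorem~\ref{thm:unconfined}. If $\int m=1$ for $\nu$-almost every $m$, then {\rm(a)--(d)} hold in the sense of Theorem~\ref{thm:confined}.
\end{theorem}

\subsection{Factorization at finite $N$}
The next lemma is the central step of the paper.

\begin{lemma}[Factorization]\label{lem:factorization}
For $k\leq N$ and measurable $\phi_1,\dots,\phi_k:\R^{2d}\to\mathbb C$ with $|\phi_\ell|\leq1$,
$$\bigg|\E\prod_{\ell=1}^k\phi_\ell(Z_\ell)-\E\prod_{\ell=1}^k\int\phi_\ell\,\mu_N\bigg|\leq C_kN^{-1/4},$$
where $C_k$ depends only on $k$.
\end{lemma}

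\begin{proof}
Integrating out $z_2,\dots,z_M$ with~\eqref{eq:resolution}, we find that $(Z_1,Y)$ has the density $N^{L+1}M^{-1}\|a(g_{z_1})\Phi_Y\|^2$. By symmetry, therefore,
\begin{equation}\label{eq:conditional}
\E\big[\phi(Z_j)\,\big|\,Y\big]=\frac NM\int\phi\,\mu_N\qquad\text{for all }j\leq M.
\end{equation}
For $|\phi|\leq1$, consider the averages over the two groups,
$$S(\phi)=\frac1M\sum_{j\leq M}\phi(Z_j),\qquad S'(\phi)=\frac1L\sum_{j>M}\phi(Z_j).$$
Expanding the square and using symmetry again,
$$\E|S(\phi)-S'(\phi)|^2=\Big(\frac1M+\frac1L\Big)\Big(\E|\phi(Z_1)|^2-\E\,\phi(Z_1)\overline{\phi(Z_2)}\Big)\leq\frac4L.$$
Now $S'(\phi)$ is a function of $Y$, and the function of $Y$ closest to $S(\phi)$ in $L^2$ is its conditional expectation $\frac NM\int\phi\,\mu_N$. Since $\int\mu_N=M/N$, it follows that
$$\E\Big|S(\phi)-\int\phi\,\mu_N\Big|\leq\frac2{\sqrt L}+\frac LN\leq CN^{-1/4}.$$
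All these quantities are bounded by one. Replacing one factor at a time, we see that $\E\prod_\ell\int\phi_\ell\,\mu_N$ is within $CkN^{-1/4}$ of
$$\E\prod_{\ell=1}^kS(\phi_\ell)=\frac1{M^k}\sum_{j_1,\dots,j_k\leq M}\E\prod_{\ell=1}^k\phi_\ell(Z_{j_\ell}).$$
Each term with distinct indices equals $\E\prod_\ell\phi_\ell(Z_\ell)$, and the proportion of the other terms is at most $k^2/M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}
Suppose that probability densities $F_N$ converge to $F$ as distributions. By density, they converge against continuous functions vanishing at infinity, and also against $L^{r'}+L^\infty_\eps$ if they are bounded in $L^r$, where $1<r\leq\infty$ and $1/r+1/r'=1$. If $\int F=1$ they are tight, and these two classes can be enlarged to the bounded continuous functions and to $L^{r'}+L^\infty$. We apply this to $\rho_N^{(k)}$, to $t_N^{(k)}$ and to the probability densities
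$$F^{(k)}_{f,N}=\frac{N^k(N-k)!}{N!}\,m^{(k)}_{f,N}=(1+o(1))\,m^{(k)}_{f,N}.$$
The latter are bounded in $L^\infty$, and $\rho_N^{(1)}$ is bounded in $L^q$ by~\eqref{eq:LT}. Hence it is enough to prove (a), (c) and (d) in the sense of distributions.

\subsubsection*{Husimi functions}
The density of $(Z_1,\dots,Z_k)$ is $F^{(k)}_{g,N}$. For $\phi_\ell\in C_c(\R^{2d})$, the map $m\mapsto\prod_\ell\int\phi_\ell\,m$ is continuous on $\cB$. So Lemma~\ref{lem:factorization} gives (a) for $f=g$ and $\phi=\phi_1\otimes\cdots\otimes\phi_k$. Linear combinations of such $\phi$ are uniformly dense in $C_c(\R^{2dk})$, which proves (a) for $f=g$.

For a general $f$, formula~\eqref{eq:window} and Plancherel's theorem in $p$ give
$$N\int e^{i(\xi\cdot x+\eta\cdot p)}|\langle f_z,u\rangle|^2dz=b_f(\sqrt\hbar\,\xi,\sqrt\hbar\,\eta)\int e^{i\xi\cdot y}\,\overline{u(y)}\,u(y+\hbar\eta)\,dy,$$
where $b_f(\xi,\eta)=\int e^{-i\xi\cdot s}f(s)f(s+\eta)\,ds$ is continuous and $|b_f|\leq b_f(0,0)=1$. The characteristic function of $F^{(k)}_{f,N}$ is therefore
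\begin{equation}\label{eq:characteristic}
\Big\langle\Psi_N,\prod_{j=1}^ke^{i\xi_j\cdot x_j}e^{\hbar\eta_j\cdot\nabla_j}\,\Psi_N\Big\rangle\ \prod_{j=1}^kb_f(\sqrt\hbar\,\xi_j,\sqrt\hbar\,\eta_j).
\end{equation}
The first factor is bounded by one and independent of $f$, and the second tends to one. By dominated convergence, $F^{(k)}_{f,N}-F^{(k)}_{g,N}\to0$ as distributions. This proves (a).

\subsubsection*{Position and momentum densities}
Let $G=g_0^2=(\pi\hbar)^{-d/2}e^{-|\cdot|^2/\hbar}$. Taking $f=g$ and $\eta=0$ or $\xi=0$ in~\eqref{eq:characteristic}, we see that
\begin{equation}\label{eq:marginals}
(X_j)_{j\leq k}\text{ has the density }\rho_N^{(k)}*G^{\otimes k},\quad(P_j)_{j\leq k}\text{ has the density }t_N^{(k)}*G^{\otimes k}.
\end{equation}
The convolutions do not affect distributional limits. Since $\E|P_1|^2=T_N+d\hbar/2$ is bounded, the momenta are tight and can be integrated out in (a), which gives (c). If $\int m=1$ almost surely, then (a) holds for all bounded $\phi$, in particular for functions of the momenta alone. This gives (d).

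\subsubsection*{Wigner functions}
We use the following form of the Calder\'on-Vaillancourt theorem, proved in Appendix~\ref{app:CV}.

\begin{lemma}[Boundedness of Weyl operators]\label{lem:CV}
On $L^2(\R^n)$,
$$\|\Op_\hbar(\phi)\|\leq C_n\max_{\alpha\in\{0,1\}^{2n}}\hbar^{|\alpha|/2}\|\partial^\alpha\phi\|_\infty.$$
\end{lemma}

It is classical~\cite{LP} that $F^{(k)}_{g,N}=\sW_N^{(k)}*G^{\otimes2k}$, the convolution being for the Lebesgue measure. Thus
$$\int\sW_N^{(k)}\phi-\int F^{(k)}_{g,N}\,\phi=\int\sW_N^{(k)}\psi,\qquad\psi=\phi-\phi*G^{\otimes2k}.$$
If $\phi$ satisfies~\eqref{eq:symbols}, it is Lipschitz, so $\|\psi\|_\infty\leq C\sqrt\hbar$. For $\alpha\neq0$ we simply use $\|\partial^\alpha\psi\|_\infty\leq2\|\partial^\alpha\phi\|_\infty$. Lemma~\ref{lem:CV} then gives $\|\Op_\hbar(\psi)\|\leq C\sqrt\hbar$, and (b) follows from (a).\qed

\section{Convergence of the energy: proof of Theorem~\ref{thm:energy}}\label{sec:energy}

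We will often use H\"older's inequality in the form
\begin{equation}\label{eq:Holder}
\sup_{y\in\R^d}\int|U(x-y)\rho(x)|\,dx\leq\|U\|_\cV\big(\|\rho\|_1+\|\rho\|_q\big).
\end{equation}
It shows that $\ETF^V(\rho)$ is a uniformly continuous function of $(\rho,V,w)$ on bounded sets of $(L^1\cap L^q)\times\cV\times\cV$. With~\eqref{eq:bathtub}, it also gives
\begin{equation}\label{eq:coercive}
\EVl^V(m)\geq\tfrac12K(m)-C\qquad\text{for all }m\in\cB.
\end{equation}
In particular $\eTF^V(\lambda)$ is finite. We write $\langle\,\cdot\,\rangle$ for expectations in $\Psi_N$, so that
\begin{equation}\label{eq:per_particle}
\frac{\langle H_N\rangle}N=\big\|(-i\hbar\nabla_1+A(x_1))\Psi_N\big\|^2+\langle V(x_1)\rangle+\frac{N-1}{2N}\langle w(x_1-x_2)\rangle.
\end{equation}

\subsection{Upper bound using free fermions in cubes}

\begin{proposition}[Upper bound]\label{prop:upper}
We have $\limsup_{N\to\infty}E(N)/N\leq\eTF^V(1)$.
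\end{proposition}

\begin{proof}
It suffices to bound the left side by $\ETF^V(\rho)$ when $\rho=\sum_Q\rho_Q\1_Q$ has mass one, with $\rho_Q>0$ and finitely many disjoint dyadic cubes $Q$. Indeed, a general $\rho$ is approximated first by $\min(\rho,n)\1(|x|\leq n)$, normalized, and then by dyadic averages. Both approximations converge in $L^1\cap L^q$, and $\int V_+\rho$ converges by monotone and by dominated convergence, respectively. Given $\eps>0$, we may subdivide the cubes so that $\sum_Q\rho_Q\int_Q|A-A_Q|^2\leq\eps$, where $A_Q$ is the mean of $A$ on $Q$.

Choose integers $n_Q=N\rho_Q|Q|+O(1)$ with sum $N$. In each cube take the $n_Q$ lowest Dirichlet eigenfunctions $u$ of $-\Delta$, and let $\Psi_N$ be the Slater determinant of the $N$ orthonormal functions $\psi=e^{-iA_Q\cdot x/\hbar}u$. If $Q=(0,\ell)^d$, the eigenvalues are $\pi^2|\kappa|^2/\ell^2$ with $\kappa\in\{1,2,\dots\}^d$, the functions $u$ are real, and
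$$u(x)^2=|Q|^{-1}\prod_{i=1}^d\big(1-\cos(2\pi\kappa_ix_i/\ell)\big).$$
Counting lattice points in a ball shows that the $j$th eigenvalue is asymptotic to $\cTF(j/|Q|)^{2/d}$, and that for any fixed $r$ the proportion of occupied $\kappa$ with $\min_i\kappa_i\leq r$ tends to zero. Hence $\rho_N^{(1)}=N^{-1}\sum|\psi|^2\leq(2^d+o(1))\rho$ converges weakly-$*$ in $L^\infty$ to $\rho$, by the Riemann-Lebesgue lemma. With $\gamma(x,y)=N^{-1}\sum\psi(x)\overline{\psi(y)}$, we have
$$\rho_N^{(2)}=\frac N{N-1}\Big(\rho_N^{(1)}\otimes\rho_N^{(1)}-|\gamma|^2\Big).$$
The function $|\gamma|^2$ is uniformly bounded and has integral $1/N$, so $\rho_N^{(2)}\to\rho\otimes\rho$ weakly-$*$ in $L^\infty$. The supports are fixed and $V,w\in L^1_{\rm loc}$, so the last two terms in~\eqref{eq:per_particle} converge to $\int V\rho+\frac12D(\rho,\rho)$. Finally,
$$|(-i\hbar\nabla+A)\psi|^2=\hbar^2|\nabla u|^2+|A-A_Q|^2u^2.$$
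Summing the eigenvalues, we bound the first term in~\eqref{eq:per_particle} by $\frac d{d+2}\cTF\int\rho^q+2^d\eps+o(1)$. Let $\eps\to0$.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}[Consequences of Lieb-Thirring]\label{lem:apriori}
For $N\geq2$ and every normalized fermionic $\Psi_N\in H^1$,
\begin{gather}
\langle|U(x_1)|\rangle+\langle|U(x_1-x_2)|\rangle\leq C\|U\|_\cV\big(1+T_N^{1/q}\big),\label{eq:potentials}\\
\frac{\langle H_N\rangle}N\geq\frac{T_N}4+\int V_+\rho_N^{(1)}-C.\label{eq:stability}
\end{gather}
\end{lemma}

\begin{proof}
The first term in~\eqref{eq:potentials} is bounded by~\eqref{eq:Holder} and~\eqref{eq:LT}. For the second, fix $x_2$ and apply the same two inequalities to $\Psi_N$, normalized as a function of the other $N-1$ variables. Then integrate against $\rho_N^{(1)}(x_2)\,dx_2$, using the concavity of $t\mapsto t^{1/q}$. For~\eqref{eq:stability}, bound the first term in~\eqref{eq:per_particle} from below by $T_N/2-\langle|A(x_1)|^2\rangle$ and apply~\eqref{eq:potentials} to $|A|^2$, $V_-$ and $w$.
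\end{proof}

\subsection{Reduction to the Vlasov energy}

\begin{proposition}[The energy is an expected Vlasov energy]\label{prop:reduction}
If $V\in\cV$ and $T_N$ is bounded, then~\eqref{eq:main} holds.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:classical}
\frac{\langle H_N\rangle}N=\E\Big[|P_1+A(X_1)|^2+V(X_1)+\frac12w(X_1-X_2)\Big]+o(1).
\end{equation}
For the two potentials this follows from~\eqref{eq:marginals} and~\eqref{eq:potentials}, because $V*G\to V$ and $w*G*G\to w$ in $\cV$. By~\eqref{eq:window}, $\E|P_1+A(X_1)|^2$ is the squared norm in $L^2(dx\,dx_1\cdots dx_N)$ of
\begin{align*}
\big(-i\hbar\nabla_1+A(x)\big)\big[g_0(x_1-x)\Psi_N\big]={}&g_0(x_1-x)\big(-i\hbar\nabla_1+A(x_1)\big)\Psi_N\\
&-i\hbar(\nabla g_0)(x_1-x)\Psi_N\\
&+\big(A(x)-A(x_1)\big)g_0(x_1-x)\Psi_N.
\end{align*}
The squared norm of the first term on the right is the kinetic energy in~\eqref{eq:per_particle}, which is bounded. That of the second is $d\hbar/2$. For the third, note that $A_\eps=A\1(|A|>\eps)$ belongs to $L^{2+d}$ for every $\eps>0$, since $|A|^2\in\cV$. By~\eqref{eq:potentials}, its squared norm is at most
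$$C\int G(s)\,\|A_\eps(\cdot-s)-A_\eps\|_{2+d}^2\,ds+C\eps^2=o(1)+C\eps^2.$$
This proves~\eqref{eq:classical}.

By~\eqref{eq:conditional}, the first two terms in~\eqref{eq:classical} equal $\frac NM\E K(\mu_N)$ and $\frac NM\E\int V\rho_{\mu_N}$. They are bounded, and $N/M\to1$. It remains to show that the linear form
$$\Delta_N(w)=\E\,w(X_1-X_2)-\E\iint w(x-y)\rho_{\mu_N}(x)\rho_{\mu_N}(y)\,dx\,dy$$
tends to zero for every $w\in\cV$. Since $\E\|\rho_{\mu_N}\|_q^q\leq C\,\E K(\mu_N)\leq C$, the bounds~\eqref{eq:potentials} and~\eqref{eq:Holder} give $|\Delta_N(w)|\leq C\|w\|_\cV$ uniformly in $N$. So we may assume $w\in C_c^\infty$. Then
$$w(x-y)=(2\pi)^{-d/2}\int\widehat w(\xi)\,e^{i\xi\cdot x}e^{-i\xi\cdot y}\,d\xi,$$
and Lemma~\ref{lem:factorization} with $k=2$ gives $|\Delta_N(w)|\leq C\|\widehat w\|_1N^{-1/4}$.
\end{proof}

\subsection{The relaxed Vlasov energy}
Mass lost at infinity can carry negative energy, so $\EVl^V$ need not be lower semi-continuous on $\cB$. We add this energy back and set, for $V\in\cV$,
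$$\Erel^V(m)=\EVl^V(m)+\eTF^0\Big(1-\int m\Big).$$
The same quantity arises in~\cite{FLS} as the outcome of the localization in Fock space.

\begin{lemma}[Lower semi-continuity]\label{lem:relaxed}
Let $V\in\cV$. Then $\Erel^V$ is lower semi-continuous on $\cB$. Moreover, if $K(m)<\infty$ and $\lambda=\int m$,
\begin{equation}\label{eq:chain}
\Erel^V(m)\geq\ETF^V(\rho_m)+\eTF^0(1-\lambda)\geq\eTF^V(\lambda)+\eTF^0(1-\lambda)\geq\eTF^V(1).
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq\rho,\sigma\in L^1\cap L^q$ we have
\begin{equation}\label{eq:translation}
\lim_{|\tau|\to\infty}\ETF^V\big(\rho+\sigma(\cdot-\tau)\big)=\ETF^V(\rho)+\ETF^0(\sigma).
\end{equation}
This is clear when $\rho,\sigma,V,w$ have compact support, and it extends by uniform continuity. Hence
\begin{equation}\label{eq:subadditive}
\eTF^V(\lambda+\lambda')\leq\eTF^V(\lambda)+\eTF^0(\lambda'),
\end{equation}
which with~\eqref{eq:bathtub} gives~\eqref{eq:chain}.

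Next, $\eTF^0$ is continuous on $[0,1]$. Indeed, for $\lambda>0$ it equals $\lambda^2h(\lambda^{q-2})$, where
$$h(s)=\inf_{\sigma\geq0,\ \int\sigma=1}\Big\{s\,\frac d{d+2}\cTF\int\sigma^q+\frac12D(\sigma,\sigma)\Big\}$$
is finite and concave on $(0,\infty)$. At the origin, the bound $|D(\rho,\rho)|\leq C\lambda(1+\|\rho\|_q)$ for $\int\rho=\lambda$ gives $|\eTF^0(\lambda)|\leq C\lambda$.

Now let $m_n\to m$ in $\cB$ with $\Erel^V(m_n)$ bounded, and write $\rho_n=\rho_{m_n}$ and $\rho=\rho_m$. By~\eqref{eq:coercive}, $K(m_n)$ is bounded, and so is $\|\rho_n\|_q$. The functional $K$ is a supremum of continuous linear forms, hence lower semi-continuous, and $K(m)<\infty$. We claim that
\begin{equation}\label{eq:weak_density}
\int U\rho_n\to\int U\rho\qquad\text{for all }U\in\cV.
\end{equation}
By~\eqref{eq:Holder} it is enough to take $U\in C_c$. Then $U(x)\1(|p+A(x)|\leq r)$ is integrable, and the region $|p+A(x)|>r$ contributes $O(r^{-2})$ uniformly in $n$. The claim follows.

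Let $\chi(x)=\1(|x|\leq R)$. Since $w$ is even,
$$\EVl^V(m_n)=K(\chi m_n)+\int V\rho_n+\frac12D\big(\chi\rho_n,(2-\chi)\rho_n\big)+\EVl^0\big((1-\chi)m_n\big).$$
The last term is at least $\eTF^0(\int(1-\chi)\rho_n)$. Using~\eqref{eq:subadditive} with $V=0$, we get
$$\Erel^V(m_n)\geq K(\chi m_n)+\int V\rho_n+\frac12D\big(\chi\rho_n,(2-\chi)\rho_n\big)+\eTF^0\Big(1-\int\chi\rho_n\Big).$$
The first term on the right is lower semi-continuous, and the second and fourth converge by~\eqref{eq:weak_density}. So does the third. Indeed, $w*((2-\chi)\rho_n)$ converges pointwise by~\eqref{eq:weak_density} and is uniformly bounded by~\eqref{eq:Holder}. It thus converges strongly in $L^{1+d/2}$ of the ball, while $\rho_n\to\rho$ weakly in $L^q$. Therefore
$$\liminf_{n\to\infty}\Erel^V(m_n)\geq K(\chi m)+\int V\rho+\frac12D\big(\chi\rho,(2-\chi)\rho\big)+\eTF^0\Big(1-\int\chi\rho\Big),$$
and the right side tends to $\Erel^V(m)$ as $R\to\infty$.
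\end{proof}

\subsection{Lower bound and end of the proof}\label{sec:lower}
Let $\Psi_N$ be approximate ground states. By Proposition~\ref{prop:upper} and~\eqref{eq:stability}, $T_N$ and $\int V_+\rho_N^{(1)}$ are bounded. We work along any subsequence for which $\nu_N$ converges, and call $\nu$ the limit.

Suppose first that $V\in\cV$. Since $\int\mu_N=M/N$ and $\eTF^0(L/N)\to0$, Proposition~\ref{prop:reduction} reads $\langle H_N\rangle/N=\int\Erel^V\,d\nu_N+o(1)$. By Lemma~\ref{lem:relaxed} and the portmanteau theorem,
\begin{equation}\label{eq:lower_unconfined}
\liminf\frac{E(N)}N\geq\int_\cB\Erel^V\,d\nu\geq\eTF^V(1).
\end{equation}

Suppose now that $V$ is confining. By Theorem~\ref{thm:limits}, $\rho_N^{(1)}\to\int\rho_m\,d\nu(m)$ weakly in $L^q$. The bound on $\int V_+\rho_N^{(1)}$ makes this sequence tight, so $\int m=1$ for $\nu$-almost every $m$. Testing against $\min(V_+,n)\1(|x|\leq n)$ and letting $n\to\infty$ gives
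$$\liminf\int V_+\rho_N^{(1)}\geq\int_\cB\Big(\int V_+\rho_m\Big)\,d\nu(m).$$
To the rest of the energy we apply Proposition~\ref{prop:reduction} and Lemma~\ref{lem:relaxed} as above, with the potential $-V_-\in\cV$. As $\eTF^0(0)=0$, the sum of the two bounds is
\begin{equation}\label{eq:lower_confined}
\liminf\frac{E(N)}N\geq\int_\cB\EVl^V\,d\nu\geq\eTF^V(1).
\end{equation}
Every subsequence contains one along which $\nu_N$ converges. With Proposition~\ref{prop:upper}, this proves Theorem~\ref{thm:energy}.\qed

\section{Convergence of states: proof of Theorems~\ref{thm:confined} and~\ref{thm:unconfined}}\label{sec:states}

We keep the subsequence and the measure $\nu$ of Section~\ref{sec:lower}, and let $\sP$ be the image of $\nu$ under the Borel map $m\mapsto\rho_m\in L^1(\R^d)$. By Theorem~\ref{thm:limits}, all the stated limits follow once we know that
\begin{equation}\label{eq:support}
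m=m_{\rho_m}\quad\text{and}\quad\rho_m\in\cM\qquad\text{for $\nu$-almost every }m.
\end{equation}

\subsection{Confined case}
By Theorem~\ref{thm:energy} there is equality in~\eqref{eq:lower_confined}. Almost every $m$ has mass one and finite energy, so $\EVl^V(m)\geq\ETF^V(\rho_m)\geq\eTF^V(1)$. Both inequalities must then be equalities almost surely. By the case of equality in~\eqref{eq:bathtub}, this is~\eqref{eq:support}.\qed

\subsection{Unconfined case}
In the same way there is equality in~\eqref{eq:lower_unconfined}, hence almost surely throughout~\eqref{eq:chain}. The first equality in~\eqref{eq:chain} means $m=m_{\rho_m}$, and the other two mean $\rho_m\in\cM$. This is~\eqref{eq:support}.

It remains to identify $\cM$. Let $\rho_n$ be a minimizing sequence for $\eTF^V(1)$ with weak limit $\rho$. Along a subsequence, $m_{\rho_n}\to m$ in $\cB$, and $\rho_m=\rho$ by~\eqref{eq:weak_density}. Lemma~\ref{lem:relaxed} gives $\Erel^V(m)\leq\eTF^V(1)$, so there is equality in~\eqref{eq:chain} and $\rho\in\cM$.

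Conversely, let $\rho\in\cM$ and let $\sigma_n$ be a minimizing sequence for $\eTF^0(1-\int\rho)$. It is bounded in $L^q$ by~\eqref{eq:coercive}. Choose $\tau_n$ so large that~\eqref{eq:translation} holds for $\sigma_n$ up to an error $1/n$, and that $\sigma_n(\cdot-\tau_n)$ has mass at most $1/n$ in $\{|x|\leq n\}$. Then $\rho+\sigma_n(\cdot-\tau_n)$ is a minimizing sequence for $\eTF^V(1)$ which converges weakly to $\rho$.\qed

\appendix
\section{Proof of Lemma~\ref{lem:CV}}\label{app:CV}

Bounds of this kind are well known: see~\cite{Hwa} for the standard quantization and~\cite{Bou} for the Weyl quantization. We include a proof of the exact form used above. All integrals here are for the Lebesgue measure.

A dilation shows that $\Op_\hbar(\phi)$ is unitarily equivalent to $\Op_1(\phi(\sqrt\hbar\,\cdot))$. So we may assume that $\hbar=1$ and $\|\partial^\alpha\phi\|_\infty\leq1$ for all $\alpha\in\{0,1\}^{2n}$. Let $g_z$ be the Gaussian coherent states on $\R^n$ and put $\Gamma(c,\zeta)=|\langle g_{c+\zeta/2},\Op_1(\phi)g_{c-\zeta/2}\rangle|$ for $c,\zeta\in\R^{2n}$. A Gaussian integration gives
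$$\Gamma(c,\zeta)=\pi^{-n}\Big|\int\phi(x,p)\,e^{-|(x,p)-c|^2}e^{i(p\cdot\zeta_x-x\cdot\zeta_p)}\,dx\,dp\Big|.$$
By Plancherel's theorem, uniformly in $c$,
\begin{equation}\label{eq:kernel}
\int\Gamma(c,\zeta)^2\prod_{i=1}^{2n}(1+\zeta_i^2)\,d\zeta=C\sum_{\alpha\in\{0,1\}^{2n}}\big\|\partial^\alpha\big(\phi\,e^{-|\cdot-c|^2}\big)\big\|_2^2\leq C'.
\end{equation}
For $u$ in the Schwartz class, let $v(z)=|\langle g_z,u\rangle|$, so that $\|v\|_2^2=(2\pi)^n\|u\|^2$. Inserting the resolution of the identity twice,
$$|\langle u,\Op_1(\phi)u\rangle|\leq C\iint\Gamma(c,\zeta)\,v(c+\zeta/2)\,v(c-\zeta/2)\,dc\,d\zeta.$$
For $j\in\{0,1,\dots\}^{2n}$ let $S_j=\{\zeta:2^{j_i}\leq1+|\zeta_i|<2^{j_i+1}\text{ for all }i\}$. Tile $\R^{2n}$ by boxes $Q$ with sides $2^{j_1},\dots,2^{j_{2n}}$ and volume $2^{|j|}$. By~\eqref{eq:kernel}, $\iint_{Q\times S_j}\Gamma^2\leq C\,2^{|j|}4^{-|j|}$. On $Q\times S_j$, both points $c\pm\zeta/2$ lie in the concentric box $3Q$. By the Cauchy-Schwarz inequality, this region contributes at most $C\,2^{-|j|/2}\int_{3Q}v^2$. Summing over $Q$ and then over $j$ gives $|\langle u,\Op_1(\phi)u\rangle|\leq C\|u\|^2$, and the lemma follows by polarization.\qed

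\end{document}
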